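\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[The eigenvalue field of ring commutators]{Irreducible matrix semigroups are realizable, up to square roots, over the eigenvalue field of their ring commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Mat{\mathrm{M}}
\def\Mn{\mathrm{M}_n(\mathbb{C})}
\def\GL{\mathrm{GL}}
\def\GLn{\mathrm{GL}_n(\mathbb{C})}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
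\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\PP{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\S{\mathcal{S}}
\def\T{\mathcal{T}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bK{\mathbf{K}}
\def\bN{\mathbf{N}}
\def\Cx{\mathbb{C}^{\times}}
\def\Fx{F^{\times}}
\def\Ft{F^{(2)}}
\def\CF{(\mathrm{C}_F)}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\spn{\operatorname{span}}

\begin{document}
\begin{abstract}
Let $\S$ be any irreducible semigroup of complex $n\times n$ matrices, $n\ge2$, and let $F$ be the field generated by the eigenvalues of its ring commutators. We prove that the traces of $\S$ generate a multiquadratic extension of $F$, and that $\S$ is simultaneously similar to a semigroup of matrices over this extension. Arbitrarily many square roots can be needed, already for $n=3$. We also give broad conditions under which none is needed.
\end{abstract}
\maketitle

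\section{Introduction}
Let $F$ be a subfield of $\CC$ and let $\S$ be an irreducible semigroup of complex $n\times n$ matrices, $n\geq 2$. One calls $\S$ \emph{realizable over $F$} if a single similarity carries all of its members into $\Mat_n(F)$. There are two obstructions: the traces may fail to lie in $F$, and if they do lie in $F$, the Schur index may exceed one. Brauer's splitting field theorem says that both disappear for a finite group whose eigenvalues lie in $F$. Bernik \cite{B} proved the same for all irreducible semigroups (see also \cite{RY2}).

How much of this survives if we know only the spectra of the ring commutators $AB-BA$, $A,B\in\S$? Guralnick \cite{G} showed that these spectra cannot all be $\{0\}$. Mastnak and Radjavi \cite{MR} showed that if they are real, then $\S$ is realizable over $\RR$. Their proof uses the order and the topology of $\RR$, and their hypothesis is very restrictive: the irreducible compact groups that satisfy it are signed permutation groups with cyclic pattern. For a general field the question concerns every irreducible semigroup, since we may take for $F$ the field that the spectra of its commutators generate.

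We answer this question in characteristic zero. The main result, Theorem \ref{thm-main}, is the following. \emph{If all ring commutators of $\S$ have spectra in $F$, then $\S$ is realizable over the field $F(\tr\S)$ generated over $F$ by its traces, and this field is obtained from $F$ by adjoining square roots of elements of $F$.} So the second obstruction never occurs, and the first is at worst multiquadratic.

The square roots cannot be avoided. The statement of \cite{MR} becomes false when $\RR$ is replaced by $\QQ(\sqrt{-3})$, as a group of order $108$ shows, and for semigroups of $3\times3$ matrices the degree of $F(\tr\S)$ over $F$ is unbounded (Section \ref{sec-ex}). They are nevertheless needed only in special situations. For instance, a semigroup of invertible matrices is realizable over $F$ itself whenever the Lie algebra of its Zariski closure has a simple ideal other than $\mathfrak{sl}_2$, and so is a finite group whose abelianization has no element of order four (Theorem \ref{thm-exact}). No square roots are ever needed over a finitely generated field without nontrivial roots of unity of odd order (Theorem \ref{thm-fg}). In particular $\QQ(\sqrt{-3})$ is the only quadratic field for which the statement of \cite{MR} fails. The theorem of \cite{MR} is recovered in Corollary \ref{cor-real}.

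These results do not follow from those of Brauer and Bernik, because the members of $\S$ need not have spectra in any multiquadratic extension of $F$. Indeed, the groups constructed in \cite{MR} have rational commutator spectra and contain elements of any prescribed odd order. Our proof uses fusion and transfer for finite groups, and highest weights for infinite ones. It does not use the classification of finite simple groups.

\section{Preliminaries}
\subsection{Realizability}
Throughout, $F$ is a subfield of $\CC$, and $\Ft$ is the field generated by the square roots of all elements of $F$. By Kummer theory, every field between $F$ and $\Ft$ is generated over $F$ by square roots of elements of $F$. We put $V=\CC^n$ and $[A,B]=AB-BA$. The commutator subgroup of a group $\G$ is denoted by $\G'$.

A semigroup has \emph{property $\CF$} if $[A,B]$ has spectrum in $F$ for all its members $A$ and $B$. This property passes to subsemigroups and to restrictions to invariant subspaces. It persists if we enlarge $F$, or multiply the semigroup by $\Fx$. In a group, every difference of conjugate elements is a ring commutator:
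$$X-GXG^{-1}=[XG^{-1},G].$$

\begin{thm}[Guralnick \cite{G}; see also \cite{RR}]\label{thm-G}
A semigroup of complex matrices in which every ring commutator is nilpotent is triangularizable.
\end{thm}

Hence, if $\S$ is irreducible with $\CF$ and $n\ge2$, then every scalar $\gamma$ in $\S$ belongs to $F$, because $[\gamma A,B]=\gamma[A,B]$. The next lemma is standard (cf.\ \cite{RY}).

\begin{lemma}\label{lem-form}
Let $\S\subseteq\Mn$ be a nonzero irreducible semigroup with traces in $F$, and let $\A=\spn_F\S$. Then $\A=\{X:\tr(X\S)\subseteq F\}$, and $\A$ is a central simple $F$-algebra with $\A\otimes_F\CC=\Mn$. Its index $m$ divides the rank of every member of $\A$, and $\S$ is realizable over $F$ if and only if $m=1$.
\end{lemma}
\begin{proof}
By Burnside's Theorem, $\S$ contains a basis $(S_j)$ of $\Mn$. The matrix $(\tr S_iS_j)$ is invertible and has entries in $F$, so any $X$ with $\tr(X\S)\subseteq F$ has its coordinates in $F$. This proves the first assertions. Write $\A\cong\Mat_r(D)$ with $D$ a division algebra of dimension $m^2$, so that $n=rm$. The dimension of every right ideal is a multiple of $nm$, and $\dim_FX\A=n\rank X$. The last claim follows from the Skolem--Noether Theorem.
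\end{proof}

\subsection{Clifford's Theorem and Zariski closures}\label{sub-cliff}
We use Clifford's Theorem \cite{C} in the following form. Let $\N$ be a normal subgroup of an irreducible group $\G$. Then $V$ is a completely reducible $\N$-module, $\G$ permutes the isotypic components transitively, and the stabilizer of a component acts irreducibly on it. Suppose in addition that $\G/\N$ is finite cyclic, generated by $X\N$. Then either $\N$ is irreducible, or $V$ is a sum of two or more pairwise nonisomorphic irreducible $\N$-modules, which $X$ permutes cyclically. In the latter case the trace vanishes on $X\N$.

The Zariski closure in $\GLn$ of a semigroup $\S\subseteq\GLn$ is a group. We always denote it by $\bG$, and its identity component by $\bG^0$. If $\bG^0\subseteq\bH\subseteq\bG$ is a subgroup, then $\S\cap\bH$ is dense in $\bH$, and so has the same invariant subspaces and the same complex span as $\bH$. If $\S$ is irreducible, then $\bG^0$ is reductive and every such $\bH$ is completely reducible.

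\subsection{Galois conjugation}\label{sub-gal}
The fixed field of $\operatorname{Aut}(\CC/F)$ is $F$. Let $\sigma\in\operatorname{Aut}(\CC/F)$ act entrywise on vectors and matrices. For a semigroup $\S\subseteq\GLn$, let $\bG_\sigma$ be the Zariski closure of $\{(X,X^\sigma):X\in\S\}$ in $\GLn\times\GLn$. The coordinate projections $\rho$ and $\rho'$ map this group onto $\bG$ and $\bG^\sigma$. If $\S$ has $\CF$, then by density $[\rho(a),\rho(b)]$ and $[\rho'(a),\rho'(b)]$ have the same characteristic polynomial for all $a,b\in\bG_\sigma$.

\begin{lemma}\label{lem-inhom}
Let $\S\subseteq\GLn$ have $\CF$, and let $\bN$ be a closed normal subgroup of finite index in $\bG$. Let $W\subseteq V$ be an irreducible $\bN$-submodule whose character $\theta$ is not invariant under conjugation by $\bG$. Then $\theta(\S\cap\bN)\subseteq F$.
\end{lemma}
\begin{proof}
Fix $\sigma$ and put $N=\rho^{-1}(\bN)$. The pairs $(X,X^\sigma)$ with $X\in\S\cap\bN$ are dense in $N$. So $N$ acts irreducibly on $W$ through $\rho$ and on $W^\sigma$ through $\rho'$. Call the two characters $\theta_1$ and $\theta_2$.

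If $A,B\in\S$ and $AB\in\bN$, then $BA\in\bN$, and $\theta(AB)-\theta(BA)$ is a sum of eigenvalues of $[A,B]$. It is therefore fixed by $\sigma$. By density,
$$\theta_1(ab)-\theta_1(ba)=\theta_2(ab)-\theta_2(ba)$$
for all $a,b\in\bG_\sigma$ with $ab\in N$. This says that $\theta_1+\theta_2^g=\theta_2+\theta_1^g$ for all $g\in\bG_\sigma$, where $\theta_j^g(x)=\theta_j(gxg^{-1})$. Choose $g$ with $\theta_1^g\ne\theta_1$. Distinct irreducible characters are linearly independent, so $\theta_1=\theta_2$. Thus $\sigma$ fixes $\theta(X)$ for all $X\in\S\cap\bN$.
\end{proof}

\subsection{Averaging and highest weights}\label{sub-weights}
For $X\in\Mn$ put
$$\Phi(X)=\tr(X^2)-\tfrac1n(\tr X)^2.$$
If $\K$ is an irreducible compact group, then the mean of $GXG^{-1}$ over $G\in\K$ is $\frac1n(\tr X)I$. Hence
\begin{equation}\label{eq-avg}
\Phi(X)=\frac12\int_\K\tr\bigl((X-GXG^{-1})^2\bigr)\,dG.
\end{equation}

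Let $\rho$ be an irreducible rational representation of a connected reductive group on $V$. Fix a maximal torus $T$ and a Borel subgroup containing it, and let $\lambda$ be the highest weight. For $j\ge0$, let $P_j$ be the projection, along the other weight spaces, onto the sum of the weight spaces for the weights $\lambda-\alpha_1-\dots-\alpha_j$, where the $\alpha_i$ are simple roots. The idempotent $P_0$ has rank one. If $h\colon\Cx\to T$ is the sum of the positive coroots, then $\rho(h(s))$ is a scalar multiple of
$$D_z=P_0+zP_1+z^2P_2+\cdots,\qquad z=s^{-2}.$$

\section{Semigroups for which square roots are needed}\label{sec-ex}
The two examples below explain the form of the main theorem. They are not used in its proof.

\begin{example}\label{ex-finite}
Let $n\ge3$ be odd and $\zeta=e^{2\pi i/n}$. There is an irreducible group $\G\subseteq\GLn$ of order $4n^3$ whose ring commutators have spectra in $\QQ(\zeta)$, but which is not realizable over $\QQ(\zeta)$.
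\end{example}
\begin{proof}
Index the standard basis by $\ZZ/n\ZZ$ and let
$$Ce_j=e_{j+1},\qquad De_j=\zeta^je_j,\qquad Je_j=e_{-j}.$$
The group $\E=\langle C,D\rangle$ is irreducible, of order $n^3$ and exponent $n$, and $J$ inverts $C$ and $D$. Put $\G=\langle\E,iJ\rangle=\pm\E\cup\pm iJ\E$. Since $\tr(iJ)=i\notin\QQ(\zeta)$, this group is not realizable over $\QQ(\zeta)$.

A ring commutator has the form $X-Y$ with $X,Y$ conjugate in $\G$. If $X\in\pm\E$, then $Y=\zeta^cX^{\pm1}$ for some $c$, so the spectrum of $X-Y$ lies in $\QQ(\zeta)$. Now let $X\in\pm iJ\E$. As $n$ is odd, every member of $\E$ is a power of $\zeta$ times an element inverted by $J$. Hence $X-Y=\pm i\zeta^c(J_1-J_2)$ for some involutions $J_1,J_2\in J\E$. With $W=J_1J_2\in\E$ we get
$$(X-Y)^2=\zeta^{2c}(W+W^{-1}-2I).$$
The eigenvalues of this matrix are of the form $\zeta^{2c}(w-1)^2/w$ with $w^n=1$, and these numbers are squares in $\QQ(\zeta)$.
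\end{proof}

\begin{example}\label{ex-many}
For every $m\ge2$ there are a field $F$ and an irreducible semigroup $\S\subseteq\GL_3(\CC)$ with $\CF$ such that $[F(\tr\S):F]=2^m$.
\end{example}
\begin{proof}
Let $q_1,\dots,q_m,\varepsilon\in\CC$ be algebraically independent, let $k$ be the field they generate, and put
$$X_j=\begin{pmatrix}q_j&\varepsilon\\ \varepsilon&1\end{pmatrix},\qquad \gamma_j=\sqrt{1+q_j^2}.$$
Let $\rho$ be the symmetric square representation of $\GL_2(\CC)$, and let $\S$ be generated by the matrices $\gamma_j\rho(X_j)$. The eigenvectors of $\rho(X_j)$ are the products of two eigenvectors of $X_j$. Since $X_1$ and $X_2$ have no common eigenvector, neither do $\rho(X_1)$ and $\rho(X_2)$. The same holds in the dual space, so $\S$ is irreducible.

Let $a,b$ be words in the $X_j$ such that $x=ab$ and $y=ba$ are different words. Let $N$ be their length, let $\nu_j$ count the occurrences of $X_j$ in $x$, and put $s=q^\nu=\prod q_j^{\nu_j}$. The matrix $\rho(x)-\rho(y)$ has trace zero. It is singular, since $\rho(y^{-1}x)$ has the eigenvalue $\det(y^{-1}x)=1$. So its eigenvalues are $0$ and $\pm\sqrt\Lambda$, where $\Lambda=\tr\rho(x^2)-\tr\rho(xy)$. Using $\tr\rho(g)=(\tr g)^2-\det g$ and $\tr(x^2)-\tr(xy)=-\det(x-y)$, we find that
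$$\Lambda=-\det(x-y)\bigl(\tr(x^2)+\tr(xy)\bigr).$$
Let $\pi_l(x)$ be the product of the $q_j$ belonging to the first $l$ letters of $x$. The polynomial $\Delta(q)=\sum_{l=1}^{N-1}(\pi_l(x)-\pi_l(y))$ is nonzero, because the monomials $\pi_l$ have different degrees and determine the word. Multiplying out gives
$$x-y\equiv\varepsilon\begin{pmatrix}0&\Delta(q)\\ s\Delta(q^{-1})&0\end{pmatrix}\pmod{\varepsilon^2}.$$
For $f\in k^\times$, let $f_*$ be the first nonzero coefficient in the Laurent expansion of $f$ in $\varepsilon$. We have shown that
$$\Lambda_*=2s\,\Delta(q)\Delta(q^{-1})(1+q^{2\nu}).$$

Let $\mu$ range over the vectors in $\ZZ_{\ge0}^m$ whose entries have greatest common divisor $1$. The elements $1+q^{2\mu}$ are pairwise nonassociate primes of $\QQ[q_1^{\pm1},\dots,q_m^{\pm1}]$, and the corresponding valuations $v_\mu$ are invariant under $q\mapsto q^{-1}$. Define a homomorphism
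$$\delta\colon k^\times\to(\ZZ/2\ZZ)^m,\qquad\delta(f)=\sum_\mu v_\mu(f_*)\,\mu.$$
The value $v_\mu(1+q^{2\nu})$ is $1$ if $\nu$ is an odd multiple of $\mu$, and is $0$ otherwise. Hence $\delta(\Lambda)=\nu$ modulo $2$, and the $\delta(\gamma_j^2)$ form the standard basis.

The nonzero eigenvalues of the commutators of $\S$ are the numbers $\pm\sqrt\Lambda\prod\gamma_j^{\nu_j}$, and their squares lie in $\ker\delta$. Thus $\S$ has $\CF$ for $F=k(\sqrt{\ker\delta})$. By Kummer theory, the elements of $k^\times$ that are squares in $F$ are exactly those of $\ker\delta$. So $F(\tr\S)=F(\gamma_1,\dots,\gamma_m)$ has degree $2^m$ over $F$.
\end{proof}

\section{Traces in groups that are finite modulo scalars}
By an \emph{$F$-group} we mean a group $\G\subseteq\GLn$ that has $\CF$ and contains the scalars $\Fx$ as a subgroup of finite index. Subgroups of an $F$-group, other than $\G'$, are assumed to contain $\Fx$. The terms \emph{$p$-element} and \emph{Sylow subgroup} refer to $\G/\Fx$. Every $X\in\G$ is diagonalizable and factors as $X=X_pX_{p'}$, with a $p$-element and a $p'$-element in $\Fx\langle X\rangle$ that are unique modulo $\Fx$.

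The finite group $\widetilde\G=\Cx\G\cap\mathrm{SL}_n(\CC)$ contains $\G'$ and has the same image in $\mathrm{PGL}_n(\CC)$ as $\G$. In particular $\G$ is completely reducible. This section is devoted to the following theorem.

\begin{thm}\label{thm-finite}
Let $\G$ be an irreducible $F$-group, $n\ge2$. Then $\tr\G\subseteq\Ft$. If all $2$-elements of $\G$ have spectra in $F$, or if $F$ contains no nontrivial root of unity of odd order, then $\tr\G\subseteq F$.
\end{thm}

We first locate the eigenvalues that lie outside $F$.

\begin{lemma}\label{lem-bad}
Let $\Q$ be a subgroup of an $F$-group and let $\R$ be its normalizer. Let $\lambda$ be a linear character of $\Q$ that is not $F$-valued and whose eigenspace $V_\lambda$ is nonzero. Then $\R$ fixes $\lambda$, and $\R|_{V_\lambda}$ is commutative.
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{lem-inhom} with $\S=\R$ and $\bN=\Cx\Q$. It shows that $V_\lambda$ is $\R$-invariant. Pick $Q\in\Q$ with $\lambda(Q)\notin F$. For $A,B\in\R$ we have $[QA,B]=\lambda(Q)[A,B]$ on $V_\lambda$, so $[A,B]$ is nilpotent there. Now use Theorem \ref{thm-G} and complete reducibility.
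\end{proof}

\begin{prop}\label{prop-transfer}
Let $\G$ be an $F$-group, $\N=\Fx\G'$, and $\PP$ a Sylow $p$-subgroup of $\G$. Write
\begin{equation}\label{eq-dec}
V=V_0\oplus V_{\lambda_1}\oplus\dots\oplus V_{\lambda_k},
\end{equation}
where $\lambda_1,\dots,\lambda_k$ are the linear constituents of $\PP$ that are not $F$-valued, and $V_0$ is the sum of the other isotypic components. Then the following hold.
\begin{enumerate}
\item Every member of $\PP|_{V_0}$ has spectrum in $F$.
\item We have $\lambda_j(\PP\cap\N)\subseteq F$ for every $j$.
\item Every member of $\N$ has spectrum in $F$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If this fails for $X\in\PP$, then $\Fx\langle X\rangle$ has a linear constituent in $V_0$ that is not $F$-valued. Choose $\Q\subseteq\PP$ maximal among the subgroups with such a constituent $\lambda$. By Lemma \ref{lem-bad}, the normalizer of $\Q$ in $\PP$ has a common eigenvector in $V_\lambda\cap V_0$, so it equals $\Q$. As $\PP/\Fx$ is a $p$-group, this forces $\Q=\PP$, contrary to the definition of $V_0$.

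(2) Let $G=\G/\Fx$ and $P=\PP/\Fx$, and let $\bar\lambda\colon P\to\Cx/\Fx$ be induced by $\lambda_j$. For every subgroup $Q\subseteq P$, the restriction $\bar\lambda|_Q$ is invariant under $N_G(Q)$. Indeed, either it is trivial or Lemma \ref{lem-bad} applies.

By Alperin's Fusion Theorem, two elements of $P$ that are conjugate in $G$ are joined by a chain in which any two consecutive terms lie in some $Q\subseteq P$ and are conjugate in $N_G(Q)$. So $\bar\lambda$ takes the same value on them. By the Focal Subgroup Theorem, $P\cap G'$ is generated by the elements $x^{-1}y$ with $x,y\in P$ conjugate in $G$. (For both theorems see \cite[Chapter 7]{Go}.) Hence $\bar\lambda$ is trivial on $P\cap G'$.

(3) By (1) and (2) this holds for the $p$-elements of $\N$, for every prime $p$. Every member of $\N$ is a product of commuting elements of this kind.
\end{proof}

The hypothesis of the next lemma is the one familiar from the Frobenius--Wielandt Theorem. The norm computation in its proof is of the kind used for Glauberman's character correspondence (cf.\ \cite[Chapter 13]{I}).

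\begin{lemma}\label{lem-coset}
Let $\H=\N\langle U\rangle\subseteq\GLn$, $n\geq 2$, be a finite group, where $\N$ is an irreducible normal subgroup. Let $\M$ be a subgroup containing $U$, and suppose that the distinct $\H$-conjugates of the set $U\N\cap\M$ partition $U\N$. Then at least one of the following holds.
\begin{enumerate}
\item $\Phi(U)\ne0$.
\item There are an $\M$-submodule $W$ without one-dimensional constituents and an $X\in U\N\cap\M$ such that $\tr X=\tr(X|_W)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\M_0=\M\cap\N$, so that $\M=\M_0\langle U\rangle$ and $U\N\cap\M=U\M_0$. Let $\theta,\theta'$ be characters of $\M$ that are irreducible on $\M_0$. The mean of $\theta\overline{\theta'}$ over $U\M_0$ is the trace of $U$ on the space of $\M_0$-homomorphisms between the two modules. It is $1$ if $\theta=\theta'$, and it is $0$ if $\theta$ and $\theta'$ differ on $\M_0$. For the same reason, $|\tr|^2$ has mean $1$ over $U\N$. By the partition hypothesis it also has mean $1$ over $U\M_0$.

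The irreducible constituents of $\M$ that are reducible on $\M_0$ have trace zero on $U\M_0$. Collect the others into submodules $W_1,\dots,W_k$ according to their restrictions to $\M_0$, and choose the character $\theta_j$ of one constituent of each $W_j$. The constituents of $W_j$ differ by linear characters of $\M/\M_0$. So for $X\in U\M_0$ we have
$$\tr X=\sum_j\tr(X|_{W_j}),\qquad \tr(X|_{W_j})=a_j\theta_j(X),$$
where $a_j$ is a sum of roots of unity that does not depend on $X$. By the first paragraph, $\sum_j|a_j|^2=1$. This equation also holds for all Galois conjugates of the $a_j$. Thus $|a_j|^2$ is an algebraic integer with all its conjugates in $[0,1]$, and so it is $0$ or $1$. Consequently exactly one $a_j$ is nonzero, and it has modulus one.

If the corresponding $\theta_j$ is not linear, then (2) holds with $W=W_j$. If it is linear, then $|\tr U|=1$, so $\tr U$ is a unit in the ring of algebraic integers. Then $(\tr U)^2/n$ is not an algebraic integer, and (1) holds.
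\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Let $E=F$ if all $2$-elements of $\G$ have spectra in $F$, and let $E=\Ft$ otherwise. We prove that $\tr\G\subseteq E$ by induction on $[\G:\Fx]$. Put $\N=\Fx\G'$.

\medskip\noindent\textrm{STEP ONE:} \textsl{If $\N$ is reducible, then $\tr\G\subseteq F$.}

Between $\N$ and $\G$ there are an irreducible subgroup and a reducible subgroup $\K$ of prime index in it. By \S\ref{sub-cliff}, $V$ is a sum of two or more pairwise nonisomorphic irreducible $\K$-modules $W_j$. As $\K$ is normal in $\G$, they are permuted transitively by $\G$. The stabilizer $\T$ of $W_1$ contains $\G'$, so it is normal and is the stabilizer of every $W_j$. The trace vanishes outside $\T$. On $\T$ it is $F$-valued, by Lemma \ref{lem-inhom} applied to each $W_j$.

\medskip
For the rest of the proof $\N$ is irreducible.

\medskip\noindent\textrm{STEP TWO:} \textsl{Up to similarity, $\N\subseteq\GL_n(F)$ and $\G\subseteq\Cx\GL_n(F)$.}

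Let $e$ be the exponent of the finite group $\G'$. By Proposition \ref{prop-transfer}(3), $F$ contains a primitive $e$-th root of unity. By Brauer's theorem \cite[Theorem 10.3]{I} we may therefore assume that $\spn_F\N=\Mat_n(F)$. Every $U\in\G$ normalizes this algebra, whose automorphisms over $F$ are inner. So $U\in\gamma\GL_n(F)$ for some $\gamma\in\Cx$.

\medskip
It suffices to show that $\gamma\in E$ when $U$ is a $p$-element for some prime $p$. Fix such a $U$. Since $\tr(U\N)\subseteq\gamma F$, we are done if some member of $U\N$ has a nonzero trace in $E$.

Let $\H=\N\langle U\rangle$ and let $\PP$ be a Sylow $p$-subgroup of $\H$ containing $U$. For $X\in U\N$ we have $X_{p'}\in\N$, and $X_p$ is conjugate in $\H$ to a member of $U\N\cap\PP$. For $Y\in\G$ and a coset $\xi\in\Cx/\Fx$, let $V(Y,\xi)$ be the sum of the eigenspaces of $Y$ for the eigenvalues in $\xi$. Apply Proposition \ref{prop-transfer} to a Sylow $p$-subgroup of $\G$ containing $\PP$. It shows that $V(U,\xi)$ is a sum of some of the summands in \eqref{eq-dec}, hence is $\PP$-invariant, and that
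\begin{equation}\label{eq-same}
V(Y,\xi)=V(U,\xi)\qquad\text{for all }Y\in U\N\cap\PP.
\end{equation}

\medskip\noindent\textrm{STEP THREE:} \textsl{If $U$ has spectrum in $F$, then $\gamma\in F$.}

By \eqref{eq-same} and Proposition \ref{prop-transfer}(3), every $X=X_pX_{p'}\in U\N$ has spectrum in $F$. Since $U\N$ spans $\Mn$, some such $X$ has nonzero trace.

\medskip\noindent\textrm{STEP FOUR:} \textsl{If $U$ has an eigenvalue outside $F$, then $U$ lies in a proper subgroup $\M$ of $\H$ such that the distinct conjugates of $U\N\cap\M$ partition $U\N$.}

Fix $\xi\ne\Fx$ with $V(U,\xi)\neq0$. Suppose first that $V(U,\xi)\ne V$, and let $\M$ be the stabilizer of this subspace in $\H$. Then $\PP\subseteq\M\ne\H$. Let $X\in U\N$. If $X\in\M$, then $X_p$ is conjugate in $\M$ to a member of $\PP$, so $V(X_p,\xi)=V(U,\xi)$ by \eqref{eq-same}. Conversely, this equality implies that $X\in\M$, because $X$ commutes with $X_p$. Thus $U\N\cap\M$ is a fibre of the map $X\mapsto V(X_p,\xi)$ on $U\N$. This map is $\H$-equivariant and its image is a single orbit, which gives the partition.

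Suppose next that $V(U,\xi)=V$. Then $V_0=0$ in \eqref{eq-dec}, so the Sylow $p$-subgroups of $\H$ are commutative. Let $Y\in U\N\cap\PP$. By \eqref{eq-same}, no eigenvalue of $Y$ is in $F$. Lemma \ref{lem-bad}, with $\Q=\Fx\langle Y\rangle$, then shows that the centralizer of $Y$ in $\H$ is commutative. This centralizer contains every Sylow $p$-subgroup of $\H$ through $Y$, so $\PP$ is the only one.

We may therefore map each $X\in U\N$ to the unique Sylow $p$-subgroup of $\H$ containing $X_p$. This map is again equivariant, with a single orbit as its image. Its fibre over $\PP$ is $U\N\cap\M$, where $\M$ is the normalizer of $\PP$ in $\H$. Finally, $\M$ is commutative by Lemma \ref{lem-bad} with $\Q=\PP$, so $\M\ne\H$.

\medskip\noindent\textrm{STEP FIVE:} \textsl{In the situation of Step Four we have $\gamma\in E$.}

The only scalars in $\G$ are those in $\Fx$, so $\G/\Fx$ embeds in $\mathrm{PGL}_n(\CC)$. Hence Lemma \ref{lem-coset} applies to $\widetilde\H$, $\widetilde\N$, $\widetilde\M$ and a scalar multiple of $U$. Its conclusions are unaffected by rescaling, so one of them holds for $\N$, $\M$ and $U$.

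If (2) holds, apply the induction hypothesis to the restrictions of $\M$ to the irreducible summands of $W$. This gives $0\neq\tr X\in E$, as required.

If (1) holds, note that $\Phi(U)\in F$ by \eqref{eq-avg} with $\K=\widetilde\G$, whereas $\Phi(U)\in\gamma^2F$ by Step Two. So $\gamma^2\in F$ and $\gamma\in\Ft$. If all $2$-elements have spectra in $F$, then $p$ is odd. Since $\gamma^{p^l}\in F$ for some $l$, we then get $\gamma\in F$.

\medskip\noindent\textrm{CONCLUSION:}
We have proved that $\tr\G\subseteq E$. It remains to consider a field $F$ without nontrivial roots of unity of odd order. By Proposition \ref{prop-transfer}(3), $\G'$ is then a $2$-group, and by Step One we may assume that it is irreducible. So the Sylow $2$-subgroups of $\G$ have no linear constituents, and $E=F$ by Proposition \ref{prop-transfer}(1).
\end{proof}

\section{Traces in semigroups of invertible matrices}
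We now remove the finiteness assumption.

\begin{thm}\label{thm-traces}
Let $\S\subseteq\GLn$, $n\ge2$, be an irreducible semigroup with $\CF$. Then $\tr\S\subseteq\Ft$. Moreover, $\tr\S\subseteq F$ in each of the following cases.
\begin{enumerate}
\item The Lie algebra of $\bG$ has a simple ideal of rank at least two.
\item The group $\bG^0$ is commutative, and $F$ contains no nontrivial root of unity of odd order.
\item The semigroup $\S$ is a finite group whose linear characters of $2$-power order are all $F$-valued.
\end{enumerate}
\end{thm}

The main ingredient says that, when the identity component is irreducible, the spectra of commutators determine a representation up to sign.

\begin{prop}\label{prop-rigid}
Let $\rho,\rho'\colon\bH\to\GLn$, $n\ge2$, be rational representations of a linear algebraic group, both irreducible on $\bH^0$. Suppose that $[\rho(a),\rho(b)]$ and $[\rho'(a),\rho'(b)]$ have the same characteristic polynomial for all $a,b\in\bH$. Then $\rho'$ is equivalent to $\nu\rho$ for a homomorphism $\nu\colon\bH\to\{\pm1\}$. If the Lie algebra of $\rho(\bH)$ has a simple ideal of rank at least two, then $\nu=1$.
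\end{prop}
\begin{proof}
We may assume that $\rho\oplus\rho'$ is faithful, so that $\bH^0$ is reductive. We use the notation of \S\ref{sub-weights} for $\rho|_{\bH^0}$.

\medskip\noindent\textrm{STEP ONE:} \textsl{Up to equivalence, $\rho'=\nu\rho$ for a character $\nu$ of $\bH/\bH^0$.}

A maximal compact subgroup of $\bH^0$ is irreducible in both representations, so \eqref{eq-avg} gives $\Phi\circ\rho=\Phi\circ\rho'$ on $\bH$. Expand $\Phi\circ\rho$ on $T$ as a combination of characters. The weight $2\lambda$ has coefficient $1-1/n\neq0$, and all other weights that occur are lower. The same holds for $\rho'$, so the two highest weights agree. We may thus assume that $\rho=\rho'$ on $\bH^0$, and Schur's Lemma gives the claim.

\medskip\noindent\textrm{STEP TWO:} \textsl{$\nu^2=1$.}

Every coset of $\bH^0$ contains an element $u$ that normalizes $T$ and the chosen Borel subgroup. Such a $u$ permutes the simple roots, and a scalar multiple $U$ of $\rho(u)$ fixes a highest weight vector $v$. So $U$ commutes with every $P_j$, and for $z\ne0$ the matrix
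$$UD_z=P_0+zUP_1+O(z^2)$$
is a scalar multiple of a member of $\rho(u\bH^0)$. Since $\Phi(P_0)\ne0$, the function $\Phi\circ\rho$ does not vanish identically on $u\bH^0$. From $\Phi\circ\rho=\nu^2\,\Phi\circ\rho$ we get $\nu(u)^2=1$.

\medskip\noindent\textrm{STEP THREE:} \textsl{If $\nu(u)=-1$, then there is no simple ideal of rank at least two.}

Let $X\in\Cx\rho(u\bH^0)$, $G\in\rho(\bH^0)$ and $Y=GXG^{-1}$. By hypothesis, $X-Y$ and $Y-X$ have the same characteristic polynomial. So $\tr((X-Y)^3)=0$, that is, $\tr(X^2Y)=\tr(XY^2)$. Take $X=UD_z$, for which $X^2=P_0+O(z^2)$, and compare the coefficients of $z$:
\begin{equation}\label{eq-even}
\tr(P_0\,G\,UP_1\,G^{-1})=\tr(P_0\,G^{-1}\,UP_1\,G).
\end{equation}
For a positive root $\alpha$, let $e_\alpha$ and $f_\alpha$ be root vectors for $\alpha$ and $-\alpha$, acting on $V$. We have $P_1=\sum Q_\alpha$, where $\alpha$ is simple and $Q_\alpha$ is the projection onto the weight space $\CC f_\alpha v$. Replacing $u$ by $ut$, with $t\in T$, replaces $UP_1$ by $\sum\alpha(t)^{-1}UQ_\alpha$. By independence of characters, \eqref{eq-even} holds with any single $Q_\alpha$ in place of $P_1$. Hence, for every $Z$ in the Lie algebra of $\rho(\bH)$, the function
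$$\varphi(s)=\tr(P_0\,e^{sZ}\,UQ_\alpha\,e^{-sZ})$$
is even.

Suppose that a simple ideal of rank at least two acts nontrivially. It has a simple root $\alpha$ with $f_\alpha v\ne0$, and a simple root $\beta$ adjacent to $\alpha$. The vector $Uf_\alpha v$ is a nonzero multiple of $f_{\alpha'}v$, where $\alpha'$ is the image of $\alpha$ under $u$. Take
$$Z=e_{\alpha'}+e_\beta+f_{\alpha+\beta},$$
and put $c=2$ if $\alpha'=\beta$ and $c=1$ otherwise. Then $Q_\alpha v=Q_\alpha Zv=0$, while $Q_\alpha Z^2v=c[e_\beta,f_{\alpha+\beta}]v$ is a nonzero multiple of $f_\alpha v$. Also $P_0f_{\alpha'}v=0$, while $P_0Zf_{\alpha'}v=ce_{\alpha'}f_{\alpha'}v\ne0$. It follows that $\varphi$ vanishes to order exactly three at $0$, which is impossible for an even function.
\end{proof}

\begin{lemma}\label{lem-torus}
Let $\S$ be as in Theorem \ref{thm-traces}. Suppose that $T=\bG^0$ consists of diagonal matrices, and that the diagonal entries $\omega_1,\dots,\omega_n$ are distinct characters of $T$. Then $\tr\S\subseteq\Ft$. If $F$ contains no nontrivial root of unity of odd order, then $\tr\S\subseteq F$.
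\end{lemma}
\begin{proof}
The group $\bG$ is monomial. The group $\Pi$ of permutations of the coordinate lines that it induces is transitive, and $\S$ maps onto $\Pi$. By Lemma \ref{lem-inhom}, the $\omega_j$ are $F$-valued on $\S\cap T$. For $A,B\in\S$ and $D\in\S\cap T$, the number
$$\tfrac12\tr\bigl([DA,B]^2\bigr)=\sum_{j,k}\omega_j(D)\omega_k(D)\bigl((AB)_{jk}(AB)_{kj}-A_{jk}(AB^2)_{kj}\bigr)$$
lies in $F$. The distinct characters among the $\omega_j\omega_k$ are linearly independent $F$-valued functions on the dense set $\S\cap T$. So the total coefficient of each of them lies in $F$.

The $\omega_j$ form an orbit of a finite group acting on the character lattice of $T$, so they lie on a Euclidean sphere. Hence $\omega_j\omega_k=\omega_i^2$ only if $j=k=i$. We conclude that $((AB)_{ii})^2\in F$ whenever $A_{ii}=0$. Choose $A,B\in\S$ with $A_{ii}=0\ne(AB)_{ii}$. For $X\in\S$ we have $(ABX)_{ii}=(AB)_{ii}X_{ii}$. Applying our conclusion to both $B$ and $BX$ gives $(X_{ii})^2\in F$, which proves the first claim.

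For the second, choose $D\in\S\cap T$ with distinct diagonal entries. If the permutation of $X\in\S$ has a cycle of length $l\ge2$, then $[D,X]$ has an invertible weighted $l$-cycle as a direct summand. Taking ratios of its eigenvalues shows that $F$ contains all $l$-th roots of unity. So $l$ is a power of two, and $\Pi$ is a $2$-group. A point stabilizer of $\Pi$ therefore lies in a subgroup of index two, and this subgroup is intransitive. Its preimage $\bN$ in $\bG$ is reducible. By \S\ref{sub-cliff} and Lemma \ref{lem-inhom}, the trace is zero outside $\bN$ and $F$-valued on $\S\cap\bN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-traces}]
Suppose that $\bG^0$ is not commutative. Its irreducible constituents are conjugate under $\bG$, so each has dimension at least two. In case (1), each is also acted on nontrivially by some simple ideal of rank at least two. Let $X\in\S$, put $\bH=\bG^0\langle X\rangle$, and decompose $V$ into irreducible $\bH$-modules $W$. If $\bG^0$ is reducible on $W$, then $\tr(X|_W)=0$. Otherwise, apply \S\ref{sub-gal} and Proposition \ref{prop-rigid} to $(\S\cap\bH)|_W$. They show that every $\sigma\in\operatorname{Aut}(\CC/F)$ sends $\tr(X|_W)$ to $\pm\tr(X|_W)$, with the plus sign in case (1). Thus $\tr X\in\Ft$, and $\tr X\in F$ in case (1).

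Suppose that $\bG^0$ is commutative, and hence a torus. Its weight spaces are permuted transitively by $\bG$. If they are one-dimensional, use Lemma \ref{lem-torus}. Otherwise let $W$ be a weight space and $\bH$ its stabilizer. The semigroup $\T=(\S\cap\bH)|_W$ is irreducible and finite modulo scalars, and its scalars lie in $F$. So $\Fx\T$ is an $F$-group, and Theorem \ref{thm-finite} applies to it. The trace of $X\in\S$ is the sum of its traces on the weight spaces that it stabilizes. This proves the general assertion and case (2).

In case (3), let $P$ be a Sylow $2$-subgroup of the finite group $\S$, of index $d$, and let $\lambda$ be a linear constituent of $P$ on $V$. The transfer homomorphism $\tau\colon\S\to P/P'$ satisfies $\tau(X)\equiv X^d$ modulo $P\cap\S'$ for $X\in P$. The character $\lambda\circ\tau$ is $F$-valued by hypothesis, and $\lambda(P\cap\S')\subseteq F$ by Proposition \ref{prop-transfer}(2). So $\lambda(X)^d\in F$. Since $d$ is odd and $\lambda(X)$ has $2$-power order, $\lambda(X)\in F$. By Proposition \ref{prop-transfer}(1), all $2$-elements of $\Fx\S$ have spectra in $F$, and Theorem \ref{thm-finite} applies.
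\end{proof}

\section{The Schur index over the eigenvalue field of ring commutators}
The second obstruction to realizability vanishes without exception.

\begin{thm}\label{thm-schur}
Let $\S\subseteq\GLn$ be an irreducible semigroup with $\CF$ and with traces in $F$. Then $\S$ is realizable over $F$.
\end{thm}
\begin{proof}
We may assume that $n\ge2$. Let $\A=\spn_F\S$ and let $m$ be its index. We use two classical devices: splitting an algebra by a simple eigenvalue, and reducing to solvable subgroups as in the Brauer--Witt Theorem.

\medskip\noindent\textrm{STEP ONE:} \textsl{The theorem holds if $\bG^0$ is irreducible.}

Let $P_0$ be as in \S\ref{sub-weights}. The function $G\mapsto\tr(P_0GP_0G^{-1})$ on the connected group $\bG^0$ equals $1$ at the identity, and has mean $1/n$ over a maximal compact subgroup. So at some $G$ it takes a value $s\notin\{0,1\}$. The commutator $[P_0,GP_0G^{-1}]$ has rank at most two and trace zero, and its square has trace $2(s^2-s)\ne0$. It therefore has a simple eigenvalue.

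The pairs of matrices whose commutator has no simple eigenvalue form a Zariski closed set, which is stable under rescaling either matrix. Both $P_0$ and $GP_0G^{-1}$ lie in the closure of $\Cx\bG^0$. Hence some commutator $C$ of members of $\S\cap\bG^0$ has a simple eigenvalue $\alpha$, and $\alpha\in F$. If $f(t)=\det(tI-C)/(t-\alpha)$, then $f(C)$ is a member of $\A$ of rank one. So $m=1$ by Lemma \ref{lem-form}.

\medskip\noindent\textrm{STEP TWO:} \textsl{The theorem holds if $\bG/\bG^0$ is solvable.}

We use induction on $n$, and may assume that $\bG^0$ is reducible. A composition series of $\bG/\bG^0$ provides subgroups $\bG^0\subseteq\bN\subset\bK$, with $\bN$ normal of prime index $p$ in $\bK$, such that $\bK$ is irreducible and $\bN$ is not. Then $V$ is the sum of $p$ pairwise nonisomorphic irreducible $\bN$-modules. By Lemma \ref{lem-inhom}, applied to $\S\cap\bK$, the semigroup $\S\cap\bN$ has traces in $F$ on each of them. By induction we may assume that
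$$\S\cap\bN\subseteq\Mat_{n/p}(F)\oplus\dots\oplus\Mat_{n/p}(F).$$
As the modules are nonisomorphic, the complex span of $\S\cap\bN$ consists of all block diagonal matrices. Its $F$-span is thus the whole right-hand side, and $\A$ again contains a matrix of rank one.

\medskip\noindent\textrm{STEP THREE:} \textsl{Let $\bG^0\subseteq\bH\subseteq\bG$, and let $d(\bH)$ be the dimension of the commutant of $\bH$. If $\bH/\bG^0$ is solvable, then $m$ divides $d(\bH)$.}

Let $\B=\spn_F(\S\cap\bH)\subseteq\A$. Then $\B\otimes_F\CC$ is the complex span of $\bH$. So $\B$ is semisimple, and $d(\bH)$ is the $F$-dimension of the centralizer of $\B$ in $\A$.

Each simple factor $\B_j$ of $\B$ is isomorphic to $\B|_W$ for some irreducible $\bH$-submodule $W$. The centre of $\B|_W$ is a field $Z_j\supseteq F$ of scalars. Being central simple over $Z_j$ and irreducible, $\B|_W$ is a $Z_j$-form of $\operatorname{End}(W)$, so its traces lie in $Z_j$. Step Two, applied to $(\S\cap\bH)|_W$ over the field $Z_j$, shows that $\B_j$ is a full matrix algebra over $Z_j$.

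Let $E_j$ be a primitive idempotent of $\B_j$ and let $r_j$ be its rank on $V$. Then $E_j\A E_j$ is central simple of degree $r_j$ over $F$, and $E_j\B E_j\cong Z_j$ is a subfield of it. The centralizer of $\B$ in $\A$ is isomorphic to the product of the centralizers of these subfields. By the Double Centralizer Theorem, $[Z_j:F]$ divides $r_j$ and
$$d(\bH)=\sum_j r_j\cdot\frac{r_j}{[Z_j:F]}.$$
By Lemma \ref{lem-form}, $m$ divides every $r_j$.

\medskip\noindent\textrm{CONCLUSION:}
Let $\Gamma=\bG/\bG^0$. Solomon's induction theorem \cite[Theorem 8.10]{I} gives $1_\Gamma=\sum_j a_j\operatorname{Ind}_{\Gamma_j}^\Gamma1$, with integers $a_j$ and quasi-elementary, hence solvable, subgroups $\Gamma_j=\bH_j/\bG^0$. Take the inner product with the character of $\Gamma$ acting by conjugation on the commutant of $\bG^0$. By Frobenius reciprocity,
$$1=d(\bG)=\sum_ja_j\,d(\bH_j).$$
Step Three now gives $m=1$.
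\end{proof}

\section{Semigroups are realizable, up to square roots, over the eigenvalue field of their ring commutators}
We can now prove the main theorem, together with the criteria for dispensing with square roots.

\begin{thm}\label{thm-main}
Let $\S\subseteq\Mn$, $n\ge2$, be an irreducible semigroup, and let $F$ be a subfield of $\CC$ that contains the eigenvalues of $AB-BA$ for all $A,B\in\S$. Then $\S$ is realizable over $F(\tr\S)$, and $F(\tr\S)$ is generated over $F$ by square roots of elements of $F$.
\end{thm}

\begin{thm}\label{thm-exact}
In the situation of Theorem \ref{thm-main}, $\S$ is realizable over $F$ in each of the following cases.
\begin{enumerate}
\item $\S\subseteq\GLn$, and the Lie algebra of its Zariski closure has a simple ideal not isomorphic to $\mathfrak{sl}_2$.
\item $\S\subseteq\GLn$ generates a virtually abelian group, and $F$ contains no nontrivial root of unity of odd order.
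\item $\S$ is a finite group whose linear characters of $2$-power order are all $F$-valued. This holds if $\S/\S'$ has no element of order four.
\item $\S$ contains a matrix of rank one or two.
\end{enumerate}
\end{thm}

Example \ref{ex-many} shows that $\mathfrak{sl}_2$ must be excluded in (1). Example \ref{ex-finite} with $n=3$ shows that the conditions on $F$ in (2) and (3) cannot be dropped, and that rank three cannot be allowed in (4). The passage to invertible matrices is a familiar compression argument (cf.\ \cite{MR,RR}).

\begin{lemma}\label{lem-corner}
Let $\S\subseteq\Mn$ be an irreducible semigroup with $\CF$. Let $A\in\S$ have minimal nonzero rank, let $W$ be its range, and put
$$\T=\{AX|_W:X\in\S\}\setminus\{0\}.$$
Then $\T$ is an irreducible semigroup of invertible operators on $W$ with $\CF$, and $\tr\T\subseteq\tr\S$. If $\T$ is realizable over a field $L$, then so is $\S$.
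\end{lemma}
\begin{proof}
The semigroup $A\S$ maps $V$ into $W$, so $\tr(AX|_W)=\tr(AX)$. Its restriction to $W$ spans $\operatorname{End}(W)$, by Burnside's Theorem. The rank of $AX|_W$ is that of $AXA$, which is $0$ or $\dim W$. This proves the assertions about $\T$.

Let $\T$ be realizable over $L$. The ideal $\J=\S A\S$ spans $\Mn$, and its traces lie in $\tr\T\cup\{0\}\subseteq L$. By Lemma \ref{lem-form}, the algebra $\A=\spn_L\J$ contains $\S$. For some $Y\in\A$ the operator $AY|_W$ has rank one. Then $AYA\in\A$ has rank one, and Lemma \ref{lem-form} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-exact}]
Let $r$ be the minimal nonzero rank in $\S$. Suppose that $r=1$. The members of rank at most one form an irreducible semigroup, so by Theorem \ref{thm-G} it contains $A$ and $B$ with $[A,B]$ not nilpotent. For $X\in\S$ we have
$$[AXA,B]=\tr(AX)[A,B],$$
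so $\tr(AX)\in F$. By Lemma \ref{lem-corner}, $\S$ is realizable over $F$.

Suppose that $r\ge2$, let $\T$ be as in Lemma \ref{lem-corner}, and put $L=F(\tr\T)$. By Theorem \ref{thm-traces} we have $L\subseteq\Ft$. By Theorem \ref{thm-schur}, applied over $L$, the semigroup $\T$ is realizable over $L$. Hence so is $\S$, and $L=F(\tr\S)$. This proves Theorem \ref{thm-main}. Cases (1)--(3) of Theorem \ref{thm-exact} now follow from Theorem \ref{thm-traces}.

It remains to show that $L=F$ when $r=2$. The scalars in $\T$ lie in $F$. A nonscalar $X\in\T$ has at most two eigenlines, and each of them is moved by some member of $\T$. If $Y_1$ moves only the first and $Y_2$ moves only the second, then $Y_1Y_2$ moves both. So some $Y\in\T$ has no eigenvector in common with $X$, which for $2\times2$ matrices means that $[X,Y]$ is invertible. The Cayley--Hamilton Theorem gives $[X^2,Y]=(\tr X)[X,Y]$, and so $\tr X\in F$.
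\end{proof}

\begin{remark}
Theorem \ref{thm-main} holds with any algebraically closed field of characteristic zero in place of $\CC$. Indeed, every member of $\S$ lies in a finitely generated irreducible subsemigroup, whose entries lie in an algebraically closed field that embeds in $\CC$. The theorem for these subsemigroups gives $\tr\S\subseteq\Ft$, and gives a matrix of rank one in the span of $\S$ over $F(\tr\S)$.
\end{remark}

Over a finitely generated field, property $\CF$ also restricts the structure of $\S$. The first assertion below is a commutator counterpart of a theorem of Bernik \cite{B2} on spectra in such fields. The idea of passing to a $p$-adic closure goes back to work on generic elements such as \cite{PR}.

\begin{thm}\label{thm-fg}
Let $F$ be finitely generated over $\QQ$.
\begin{enumerate}
\item Every irreducible semigroup $\S\subseteq\GLn$ with $\CF$ generates a virtually abelian group.
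\item If $F$ contains no nontrivial root of unity of odd order, then every irreducible semigroup $\S\subseteq\Mn$, $n\geq2$, with $\CF$ is realizable over $F$. When $i\notin F$, this condition on $F$ is also necessary.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Otherwise the reductive group $\bG^0$ is not solvable. By the Tits alternative \cite{T}, there are $X_1,\dots,X_k\in\S$ that generate a group with a nonabelian free subgroup. Cassels' theorem \cite{Ca} says that a finitely generated field of characteristic zero embeds in some $\QQ_p$ in such a way that finitely many prescribed nonzero elements become units. We may therefore regard $F$ as a subfield of $\QQ_p$ and the $X_j$ as members of $\GL_n(\ZZ_p)$.

The closure of the semigroup they generate is a compact group, hence a $p$-adic Lie group. It is not virtually solvable, so its Lie algebra contains a nonzero semisimple subalgebra $\mathfrak s\subseteq\Mat_n(\QQ_p)$. The matrices with spectrum in $\QQ_p$ form a closed set, and
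\begin{equation}\label{eq-lie}
[A,B]=\lim_{t\to0}t^{-2}[e^{tA},e^{tB}].
\end{equation}
So $[A,B]$ has spectrum in $\QQ_p$ for all $A,B\in\mathfrak s$.

Take a nonzero such bracket $C$. Either $\operatorname{ad}C$ is nilpotent on $\mathfrak s$, or it has an eigenvector in $\mathfrak s$ with a nonzero eigenvalue. In both cases $\mathfrak s$ has a nonzero nilpotent element. By the Jacobson--Morozov Theorem it contains an $\mathfrak{sl}_2$-triple $(e,h,f)$. But $[h,e-pf]=2(e+pf)$ is similar to $2\sqrt p\,h$, and $h$ has a nonzero integer eigenvalue. Since $\sqrt p\notin\QQ_p$, this is a contradiction.

(2) If $\S$ contains a matrix of rank one, use Theorem \ref{thm-exact}(4). Otherwise apply (1) and Theorem \ref{thm-exact}(2) to the semigroup $\T$ of Lemma \ref{lem-corner}. Necessity follows from Example \ref{ex-finite}, where $i$ occurs as a trace.
\end{proof}

We also recover the real case. The reduction to compact groups is the one used in \cite{MR}.

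\begin{cor}[Mastnak and Radjavi \cite{MR}]\label{cor-real}
An irreducible semigroup $\S\subseteq\Mn$, $n\ge2$, with property $(\mathrm{C}_\RR)$ is realizable over $\RR$.
\end{cor}
\begin{proof}
We may assume that $\S$ is closed and stable under real scalars. If it has a nonzero singular member, use Theorem \ref{thm-exact}(4), or Lemma \ref{lem-corner} and induction on $n$. Otherwise $\K=\{X\in\S:|\det X|=1\}$ is bounded, so it is a compact group, and $\S=\RR\K$. The members of its Lie algebra are diagonalizable with purely imaginary spectra. By \eqref{eq-lie} this Lie algebra is commutative. Now apply Theorem \ref{thm-exact}(2) to $\K$.
\end{proof}

Characteristic zero is essential to our use of \eqref{eq-avg} and to Lemma \ref{lem-coset}. The following is left open.

\begin{question}
Does Theorem \ref{thm-main} hold over algebraically closed fields of positive characteristic?
\end{question}

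\begin{thebibliography}{00}
\bibitem{B2} J.~Bernik, \textsl{On groups and semigroups of matrices with spectra in a finitely generated field}, Linear Multilinear Algebra 53 (2005), 259--267.

\bibitem{B} J.~Bernik, \textsl{The eigenvalue field is a splitting field}, Arch. Math. 88 (2007), 481--490.

\bibitem{Ca} J.~W.~S.~Cassels, \textsl{An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976), 193--198.

\bibitem{C} A.~H.~Clifford, \textsl{Representations induced in an invariant subgroup}, Ann. of Math. (2) 38 (1937), 533--550.

\bibitem{Go} D.~Gorenstein, \textsl{Finite Groups}, Harper and Row, New York, 1968.

\bibitem{G} R.~M.~Guralnick, \textsl{Triangularization of sets of matrices}, Linear Multilinear Algebra 9 (1980), 133--140.

\bibitem{I} I.~M.~Isaacs, \textsl{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{MR} M.~Mastnak, H.~Radjavi, \textsl{Matrix semigroups whose ring commutators have real spectra are realizable}, arXiv:1509.04970.

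\bibitem{PR} G.~Prasad, A.~S.~Rapinchuk, \textsl{Existence of irreducible $\RR$-regular elements in Zariski-dense subgroups}, Math. Res. Lett. 10 (2003), 21--32.

\bibitem{RR} H.~Radjavi, P.~Rosenthal, \textsl{Simultaneous Triangularization}, Springer, New York, 2000.

\bibitem{RY} H.~Radjavi, B.~R.~Yahaghi, \textsl{On irreducible algebras spanned by triangularizable matrices}, Linear Algebra Appl. 436 (2012).

\bibitem{RY2} H.~Radjavi, B.~R.~Yahaghi, \textsl{Burnside's theorem in the setting of general fields}, arXiv:1811.04243.

\bibitem{T} J.~Tits, \textsl{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.
\end{thebibliography}
\end{document}
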